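\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\av[2]{\langle #1\rangle_{#2}}

\numberwithin{equation}{section}

\begin{document}
\title[A self-similar example]{A self-similar example for the weighted weak-type bound\\ for the dyadic square function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Os\k{e}kowski's theorem that the norm of the dyadic square function from $L^2(w)$ to $L^{2,\infty}(w)$ can be of order $\big([w]_{A_2}\log(1+[w]_{A_2})\big)^{1/2}$. The argument uses only geometric series and one truncation, and the test function is the indicator of a set.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this note is to show, by elementary means, that the weighted weak-type $(2,2)$ inequality for the dyadic square function requires a logarithmic factor. We begin with some background.

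\smallskip

A logarithm of this kind is familiar from the endpoint $p=1$. By an inequality of Fefferman and Stein \cite{FS}, the Hardy--Littlewood maximal operator $M$ maps $L^1(Mw)$ to $L^{1,\infty}(w)$, so its weak-type constant on $L^1(w)$ grows at most linearly in $[w]_{A_1}$. Singular integrals behave worse. Reguera and Thiele \cite{RT} showed that the Fefferman--Stein inequality fails for the Hilbert transform. The correct growth is $[w]_{A_1}\log(1+[w]_{A_1})$: the upper bound is due to Lerner, Ombrosi and P\'erez \cite{LOP}, and the lower bound to Lerner, Nazarov and Ombrosi \cite{LNO}.

\smallskip

For square functions the critical exponent is $p=2$. Let us fix the notation. We work on $[0,1)$, and integrals with no indicated domain are taken over this interval. We write $\av{f}{Q}=|Q|^{-1}\int_Qf$. Given an integrable function $f$, let $f_n$ be equal to $\av{f}{Q}$ on each dyadic interval $Q$ of length $2^{-n}$. The dyadic square function is
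$$ S(f)=\Big(|f_0|^2+\sum_{n\geq 1}|f_n-f_{n-1}|^2\Big)^{1/2}.$$
A positive integrable function $w$ is a dyadic $A_2$ weight, written $w\in A_2^d$, if
$$ [w]_{A_2}=\sup_Q\,\av{w}{Q}\av{w^{-1}}{Q}<\infty,$$
where $Q$ runs over the dyadic subintervals of $[0,1)$. We put $w(E)=\int_Ew$ and $\|g\|_{L^{p,\infty}(w)}=\sup_{\lambda>0}\lambda\, w(|g|\geq\lambda)^{1/p}$. Logarithms are natural.

\smallskip

For $p\neq 2$, the sharp weak-type bound for $S$ on $L^p(w)$ is $[w]_{A_p}^{\max\{1/p,1/2\}}$; see Lacey and Scurry \cite{LS} and Hyt\"onen and Li \cite{HL}. For $p=2$, Domingo-Salazar, Lacey and Rey \cite{DS} refined an estimate from \cite{LS} to
$$ \|S(f)\|_{L^{2,\infty}(w)}\lesssim \big([w]_{A_2}\log(1+[w]_{A_2})\big)^{1/2}\|f\|_{L^2(w)}.$$
Ivanisvili, Mozolyako and Volberg \cite{IMV} proved that no logarithm appears in the corresponding testing estimate, which concerns the functions $w^{-1}\chi_Q$. Nevertheless, Os\k{e}kowski \cite[Theorem 1.2]{O} recently showed that the above bound is sharp, by producing weights of arbitrarily large characteristic and functions for which the reverse inequality holds with the constant $e^{-2}/48$. We will prove his theorem in the following slightly stronger form.

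\begin{theorem}\label{mainthm}
Let $c\geq 1$. There exist a weight $w\in A_2^d$ with $[w]_{A_2}\geq c$ and a measurable set $F\subset[0,1)$ such that $f=\chi_F$ satisfies
$$ \|S(f)\|_{L^{2,\infty}(w)}>\frac{1}{24}\big([w]_{A_2}\log(1+[w]_{A_2})\big)^{1/2}\|f\|_{L^2(w)}.$$
\end{theorem}

The mechanism behind our example is taken from \cite{O}: the construction restarts on intervals of length $4^{-n}$, each restart is preceded by a martingale jump of relative size about $2^n$, and it multiplies the weight by about $3$. Recursively defined weights were used earlier in \cite{RT} and \cite{LNO}.

There are two simplifications. First, the example in \cite{O} is a three-dimensional martingale, tuned by three parameters and two auxiliary sequences, iterated a prescribed number of times and then corrected. Here we start from a two-valued weight, multiply by exactly $3$ and never stop. Then $w$ and $f$ are exactly self-similar, and their integrals are geometric series. Second, the level set of $S(f)$ is estimated in \cite{O} through a limit theorem for heavy-tailed independent variables, proved with characteristic functions. Exact self-similarity makes this step unnecessary: it is enough to integrate one pointwise inequality for a truncation of the square function. The computation is in the spirit of Wald's identity \cite{W}, but it uses no result from probability and no asymptotics.

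The next section contains the complete proof, which does not depend on any of the results quoted above.

\section{Construction}

We first describe a piecewise affine map, and then use its iterates to define the weight and the function.

\subsection{A building block}
Fix an integer $N\geq 1$. We split $[0,1)$ into the dyadic intervals
$$ K=[0,2^{-N})\qquad\mbox{and}\qquad I_n=[2^{-n},2^{1-n}),\quad n=1,\,2,\,\ldots,\,N,$$
and in each $I_n$ we single out the dyadic subinterval $J_n=[2^{-n},2^{-n}+4^{-n})$. Put
$$ J=J_1\cup\ldots\cup J_N,\qquad G=[0,1)\setminus(K\cup J).$$
Then $G\supseteq[3/4,1)$ and
\begin{equation}\label{series}
 3|J|=1-4^{-N},\qquad\mbox{so that}\qquad \sum_{k\geq 0}(3|J|)^k=4^N.
\end{equation}
Define $\tau:J\to[0,1)$ by $\tau(x)=4^nx-2^n$ for $x\in J_n$. This map stretches each $J_n$ onto $[0,1)$ and sends the dyadic subintervals of $J_n$ to dyadic intervals. For measurable $g\geq 0$ we have
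\begin{equation}\label{change}
 \int_{J_n}g\circ\tau=4^{-n}\int g.
\end{equation}

For $k\geq 0$, let $K_k=\tau^{-k}(K)$ and $G_k=\tau^{-k}(G)$. These are the sets of points whose orbit leaves $J$ after exactly $k$ steps, landing in $K$ and in $G$, respectively. In particular, they are pairwise disjoint. By \eqref{change}, taking the preimage under $\tau$ multiplies the measure of a set by $|J|$, and hence
\begin{equation}\label{measures}
 |K_k|=2^{-N}|J|^k,\qquad |G_k|=|G|\,|J|^k.
\end{equation}
These numbers add up to $(|K|+|G|)/(1-|J|)=1$. Thus the sets $K_k$, $G_k$ cover $[0,1)$ up to a null set, which will be ignored.

\subsection{Construction of the example}
We define
$$ w=\sum_{k\geq 0}3^k\big(2^{-N}\chi_{K_k}+\chi_{G_k}\big),\qquad f=\chi_F,\qquad F=\bigcup_{k\geq 0}K_k,$$
and write $W=\int w$. Thus $(w,f)=(2^{-N},1)$ on $K$, $(w,f)=(1,0)$ on $G$, and
\begin{equation}\label{self}
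 w=3\,w\circ\tau,\qquad f=f\circ\tau\qquad\mbox{on }J.
\end{equation}

\begin{lemma}\label{char}
We have $4^{N-1}\leq W\leq 4^N$ and $W\leq[w]_{A_2}\leq 4W$.
\end{lemma}
\begin{proof}
By \eqref{series} and \eqref{measures},
$$ W=4^N\big(4^{-N}+|G|\big),\qquad \int w^{-1}=\frac{1+|G|}{1-|J|/3}.$$
Since $1/4\leq|G|=1-2^{-N}-|J|$, this gives the bounds for $W$, as well as $1\leq\int w^{-1}\leq 2$. Taking $Q=[0,1)$, we see that $[w]_{A_2}\geq W$.

Now let $Q$ be any dyadic interval and put $A(Q)=\av{w}{Q}\av{w^{-1}}{Q}$. If $Q\subseteq J_n$, then $\tau(Q)$ is a longer dyadic interval, and $A(\tau(Q))=A(Q)$ by \eqref{self}. After finitely many such replacements, we may assume that $Q$ lies in no $J_n$. Then each $J_n$ is either contained in $Q$ or disjoint from it. There are three cases.

\smallskip

(i) If $Q\subseteq K$, then $w$ is constant on $Q$ and $A(Q)=1$.

\smallskip

(ii) Suppose that $Q\subseteq I_n$ for some $n$. We have $w=1$ on $I_n\setminus J_n$, while $\av{w}{J_n}=3W$ and $\av{w^{-1}}{J_n}\leq 2/3$. Hence $\av{w}{Q}\leq 3W$ and $\av{w^{-1}}{Q}\leq 1$.

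\smallskip

(iii) Otherwise, $Q=[0,2^{-m})$ with $0\leq m<N$. Since $w\leq 1$ outside $J$ and $2^m\leq W$, we get
$$ w(Q)\leq 2^{-m}+3W\sum_{n>m}4^{-n}\leq 2\cdot 4^{-m}W.$$
Therefore $A(Q)\leq 4^m\,w(Q)\int w^{-1}\leq 4W$.
\end{proof}

\begin{lemma}\label{norm}
We have $\|f\|_{L^2(w)}=1$ and $\int f\leq 2^{1-N}$.
\end{lemma}
\begin{proof}
By \eqref{series} and \eqref{measures}, $w(F)=4^{-N}\sum_{k\geq 0}(3|J|)^k=1$ and $|F|=2^{-N}/(1-|J|)\leq 2^{1-N}$.
\end{proof}

\begin{lemma}\label{level}
We have $w\big(S^2(f)\geq N/16\big)\geq W/3$.
\end{lemma}
\begin{proof}
Put $X=16\sum_{j\geq 1}|f_j-f_{j-1}|^2\leq 16S^2(f)$. In Lemma \ref{jump} we will check that
\begin{equation}\label{key}
 X\geq X\circ\tau+4^{n-N}\qquad\mbox{on }J_n,\quad n=1,\,2,\,\ldots,\,N.
\end{equation}
Let $E=\{X<N\}$ and consider the truncation $Y=\min\{X,N+1\}$. Then
$$ Y\geq Y\circ\tau+4^{n-N}\chi_E\circ\tau\qquad\mbox{on }J_n.$$
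Indeed, the right-hand side is at most $X$ by \eqref{key}, and it is at most $N+1$ because $Y<N$ on $E$ and $4^{n-N}\leq 1$. Multiply this inequality by $w=3\,w\circ\tau$ and integrate over $J_n$. By \eqref{change}, the result is
$$ \int_{J_n}Yw\geq 3\cdot 4^{-n}\int Yw+3\cdot 4^{-N}w(E).$$
Summing over $n=1,\,2,\,\ldots,\,N$, we obtain
$$ \int Yw\geq(1-4^{-N})\int Yw+3N\cdot 4^{-N}w(E).$$
Since $Y$ is bounded, the integral is finite and we may rearrange:
$$ 3Nw(E)\leq\int Yw\leq(N+1)W\leq 2NW.$$
Hence $w(X\geq N)=W-w(E)\geq W/3$.
\end{proof}

We can now combine these estimates.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Choose $N$ with $4^{N-1}\geq c$. By Lemma \ref{char}, we have $c\leq[w]_{A_2}\leq 4W$ and $1+[w]_{A_2}\leq 1+4^{N+1}\leq 17^N<e^{3N}$. So Lemmas \ref{norm} and \ref{level} give
$$ \frac{\|S(f)\|_{L^{2,\infty}(w)}^2}{\|f\|_{L^2(w)}^2}\geq\frac{N}{16}\cdot\frac{W}{3}=\frac{4W\cdot 3N}{24^2}>\frac{[w]_{A_2}\log(1+[w]_{A_2})}{24^2},$$
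as required.
\end{proof}

Finally, we verify the pointwise bound used above.

\begin{lemma}\label{jump}
The function $X$ satisfies \eqref{key}.
\end{lemma}
\begin{proof}
The interval $J_n$ has length $2^{-2n}$, so \eqref{self} gives $f_{2n+j}=f_j\circ\tau$ on $J_n$ for all $j\geq 0$. Consequently, on $J_n$ the terms of $X$ with indices larger than $2n$ add up to $X\circ\tau$. We claim that the term with index $n$ is at least $4^{n-N}$.

The dyadic sibling of $I_n$ is $[0,2^{-n})$. It contains $K$, so $\av{f}{[0,2^{-n})}\geq 2^{n-N}$. On the other hand, $f$ vanishes on $I_n\setminus J_n$, and hence \eqref{change}, \eqref{self} and Lemma \ref{norm} yield $\av{f}{I_n}=2^{-n}\int f\leq 2^{1-n-N}\leq 2^{n-N-1}$. Thus on $I_n$ we have
$$ f_{n-1}-f_n=\tfrac12\big(\av{f}{[0,2^{-n})}-\av{f}{I_n}\big)\geq 2^{n-N-2},$$
so $16|f_n-f_{n-1}|^2\geq 4^{n-N}$, as claimed.
\end{proof}

\section*{Artificial Intelligence Statement}
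This proof was found and written by an AI system, starting from the construction in \cite{O}.

\end{document}
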